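\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{pro}[theorem]{Proposition}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of Boundary Regularity for
$L_{3,\infty}$-Solutions to the Navier-Stokes Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\noindent
{\bf Abstract } Seregin's theorem on H\"older continuity of
$L_{3,\infty}$-solutions up to a flat boundary is derived from linear
Stokes estimates by means of one decay inequality and one elementary
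Carleman estimate.

\vspace{0.5cm}
\noindent
{\bf 2020 Mathematics Subject Classification}: 35Q30, 35B65, 76D05.

\noindent
{\bf Key Words}: Navier-Stokes equations, critical norm, no-slip
condition, Carleman estimate.

\section{Introduction}

This paper gives a short proof of Seregin's theorem \cite{S} that
$L_{3,\infty}$-solutions to the three-dimensional Navier-Stokes
equations are regular up to a flat boundary. Apart from textbook
analysis, we quote only two estimates for the linear Stokes system,
Lemmas \ref{global} and \ref{local}. No $\varepsilon$-regularity
criterion, interior regularity theorem, backward uniqueness theorem
or unique continuation theorem is assumed.

The general plan is that of \cite{SSv} and \cite{ESS1}: blow up the
solution and show by backward uniqueness that the limit has no
vorticity. In \cite{S}, this takes interior and boundary
$\varepsilon$-regularity criteria, two decay estimates for the
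pressure, and a lemma joining them to control the pressure of the
limit. It also takes the interior theorem of \cite{ESS1}, which rests
on unique continuation, and the backward uniqueness theorem of
\cite{ESS2}, which rests on two Carleman inequalities. The result was
later extended and refined in \cite{MSh}, \cite{B}, and \cite{AB}.
The closest alternative proof known to us is that of Dong and Wang
\cite{DW}, written for higher dimensions. They prove interior and
boundary $\varepsilon$-regularity separately, quote backward
uniqueness, and conclude by weak-strong uniqueness and spatial
analyticity.

Our simplification comes from three observations, which we have not
found in the literature.
\begin{enumerate}
\item There is a single decay inequality, (\ref{decay}), valid at
interior and boundary points alike, whose error term is sublinear for
large solutions and superlinear for small ones. It gives both the
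compactness of the blow-up sequence and $\varepsilon$-regularity. The
limit then needs neither a pressure nor an energy inequality.
\item For bounded functions, backward uniqueness in a half space
follows in one step from the weight $\exp(e^{k(T-t)}x_3-|x|^2)$ with
$k\to\infty$.
\item The half space may be allowed to move in time, since this only
adds a bounded drift. One application of backward uniqueness then
reaches the whole domain, and neither unique continuation nor
analyticity is needed.
\end{enumerate}

The remaining ideas are borrowed. The splitting into a forced and a
free Stokes flow comes from \cite{S2}, and the use of the
$L_{3,\infty}$-norm to bound the scaled pressure from \cite{S}.
Criteria requiring a small velocity at one scale and a merely bounded
pressure can be found in \cite{S4}. As in \cite{DW}, we use the
critical bound inside a Campanato iteration and apply the resulting
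criterion before passing to the limit. Wu and Wang \cite{WW} were
already able to work with one Carleman inequality containing a
Gaussian factor; their argument treats cones, is considerably longer,
and ends with unique continuation. Related weights with a
time-dependent slope appear in \cite{T} and \cite{LM}.

Here is the theorem, with the hypotheses and conclusion of
\cite[Theorem 1.1]{S}. We write
$Q^+(r)=\{|x|<r,\ x_3>0\}\times\,]-r^2,0[$ and $Q^+=Q^+(1)$.

\begin{theorem}\label{main}
Consider functions
\begin{equation}\label{class}
v\in L_{2,\infty}(Q^+)\cap W^{1,0}_2(Q^+)\cap
W^{2,1}_{\frac98,\frac32}(Q^+),\qquad
p\in W^{1,0}_{\frac98,\frac32}(Q^+)
\end{equation}
such that $v=0$ for $x_3=0$ and
\begin{equation}\label{NS}
\pa_tv+\dv v\otimes v-\Delta v=-\na p,\qquad \dv v=0
\qquad\mbox{a.e. in }Q^+.
\end{equation}
If $v\in L_{3,\infty}(Q^+)$, then $v$ is H\"older continuous on
$\overline{Q^+(1/2)}$.
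\end{theorem}

\section{Preliminary estimates}

The norm of $L_{m,n}(G)$ is denoted by $\|\cdot\|_{m,n,G}$, where $m$
refers to space and $n$ to time, and
$\|\cdot\|_{m,G}$ is the norm of $L_m(G)$. Membership in
$W^{1,0}_{m,n}$ means that $v,\na v\in L_{m,n}$; membership in
$W^{2,1}_{m,n}$ means that $\na^2v,\pa_tv\in L_{m,n}$ as well. We put
$$
N_m(v,p;G)=\|\pa_tv\|_{m,\frac32,G}+\|\na^2v\|_{m,\frac32,G}
+\|\na p\|_{m,\frac32,G}.
$$
H\"older norms $C^\beta$ refer to the parabolic distance
$|x-x'|+|t-t'|^{1/2}$. Let $B(x_0,r)$ be an open ball,
$Q(r)=B(0,r)\times\,]-r^2,0[$, $\R^3_+=\{x_3>0\}$, and
$e_3=(0,0,1)$. For $z_0=(x_0,t_0)$ with $x_{03}\ge0$, let
$$
\cB(x_0,r)=B(x_0,r)\cap\R^3_+,\qquad
\cQ(z_0,r)=\cB(x_0,r)\times\,]t_0-r^2,t_0[.
$$
The letter $c$ stands for absolute constants. The sets $\cB(x_0,1)$
are convex, have diameter at most $2$, and contain a ball of radius
$1/2$. Hence the Sobolev and Poincar\'e inequalities hold on them
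with constants independent of $x_0$.

The two quoted results concern the Stokes system
\begin{equation}\label{St}
\pa_tv-\Delta v+\na p=f,\qquad \dv v=0.
\end{equation}
We state them together with a classical bootstrap lemma.

\begin{lemma}\label{global}
Let $G=\R^3_+\times\,]-1,0[$ and $f\in L_{\frac98,\frac32}(G)$. Then
(\ref{St}) has a solution in $G$ with $v=0$ for $x_3=0$ and for
$t=-1$, such that
$$
\|v\|_{W^{2,1}_{\frac98,\frac32}(G)}+\|\na p\|_{\frac98,\frac32,G}
\le c\|f\|_{\frac98,\frac32,G}.
$$
\end{lemma}

\begin{lemma}\label{local}
Let $(G,G')$ be $(Q(1),Q(1/2))$ or $(Q^+,Q^+(1/2))$. Let
$v\in W^{2,1}_{\frac98,\frac32}(G)$ and
$p\in W^{1,0}_{\frac98,\frac32}(G)$ solve (\ref{St}) with
$f\in L_{m,\frac32}(G)$, $9/8\le m<\infty$. In the second case, let
$v=0$ for $x_3=0$. Then $v\in W^{2,1}_{m,\frac32}(G')$ and
$$
N_m(v,p;G')\le c(m)\Big(\|f\|_{m,\frac32,G}
+\|v\|_{W^{1,0}_{\frac98,\frac32}(G)}+\|p\|_{\frac98,\frac32,G}\Big).
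$$
For $m=9$, the right hand side also bounds $\|v\|_{C^{1/3}(G')}$.
\end{lemma}

\begin{lemma}\label{serrin}
Let $u\in L_\infty(Q(1))$ and $\omega=\curl u$ satisfy
\begin{equation}\label{vort}
\dv u=0,\qquad \pa_t\omega-\Delta\omega=-\curl\dv u\otimes u
\end{equation}
in the sense of distributions. Then, for each $j\ge0$, the functions
$\na^ju$ and $\pa_t\na^j\omega$ are bounded in $Q(1/2)$ in terms of
$j$ and $\|u\|_{\infty,Q(1)}$.
\end{lemma}

\begin{remark}
For Lemma \ref{global}, see \cite{GS}. The boundary case of Lemma
\ref{local} goes back to \cite{S1} and is stated in
\cite[Theorems 2.3 and 2.4]{SSh}; for the interior case, see
\cite[Section 4.6]{S3}. The H\"older bound reflects the embedding
$W^{2,1}_{9,\frac32}\subset C^{1/3}$. Lemma \ref{serrin} is
essentially due to Serrin \cite{Se}.
\end{remark}

\textsc{Proof of Lemma \ref{serrin}} We shrink the cylinder at each
step, keeping its top. Suppose that $u,\dots,\na^ju\in L_q$ for all
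$q<\infty$. Then $(\pa_t-\Delta)\na^j\omega$ is a sum of second
spatial derivatives of $L_q$-functions, so $\na^j\omega\in L_q$ by
the local $L_q$-estimate for the heat equation. The identity
$\Delta u=-\curl\omega$ gives $\na^{j+1}u\in L_q$. Thus all $\na^ju$
belong to $L_q$, and so do all $\pa_t\na^j\omega$ by (\ref{vort}).
By the Sobolev embedding, all $\na^j\omega$ are bounded. The same
identity at fixed times now bounds $\na^ju$, and (\ref{vort}) bounds
$\pa_t\na^j\omega$. \eop

From now on, $v$ and $p$ are as in Theorem \ref{main} and
$L=\|v\|_{3,\infty,Q^+}$. We note two consequences of the hypotheses.
First, $v$ is continuous in time with values in $L_{9/8}$, so
\begin{equation}\label{everyt}
\|v(\cdot,t)\|_{3,\cB(0,1)}\le L\qquad\mbox{for every }t\in[-1,0].
\end{equation}
Second,
$v\in L_{3,\infty}\cap L_{6,2}\subset L_{\frac{18}5,6}\cap
L_{\frac92,3}$, whence $v\cdot\na v\in L_{\frac97,\frac32}$. By Lemma
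\ref{local} on small cylinders, each term of (\ref{NS}) lies in
$L_{\frac97,\frac32}(Q^+(\tau))$ for $\tau<1$. Since $v$ lies in the
dual space $L_{\frac92,3}$, we may multiply (\ref{NS}) by
$2\varphi v$ and integrate by parts. This gives
\begin{equation}\label{energy}
2\int_{G}\varphi|\na v|^2\,dz\le\int_{G}
\Big[|v|^2(\pa_t\varphi+\Delta\varphi)
+(|v|^2+2p)\,v\cdot\na\varphi\Big]dz
\end{equation}
for $G=\cQ(z_0,r)\subset Q^+$ and any smooth $\varphi\ge0$ vanishing
near $|x-x_0|=r$ and near $t=t_0-r^2$.

We shall work with the scale-invariant quantities
$$
A(z_0,r)=r^{-\frac32}\|v\|_{2,\cQ(z_0,r)},\qquad
Z(z_0,r)=r^{-\frac32}\min_{b\in\R^3}\|v-b\|_{2,\cQ(z_0,r)},
$$
$$
Y(z_0,r)=A(z_0,r)+r^{-1}N_{\frac98}(v,p;\cQ(z_0,r)).
$$
The centre is omitted when it is fixed. Clearly,
\begin{equation}\label{trivial}
Z\le A\le Y,\qquad A\le cL,\qquad
Y(\theta r)\le\theta^{-\frac32}Y(r)\quad(0<\theta\le1).
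\end{equation}

\begin{pro}\label{key}
There is a constant $C_1=C_1(L)$ such that, for
$z_0\in\overline{Q^+(3/4)}$, $0<r\le1/4$, and $0<\theta\le1$,
\begin{align}
Y(\theta r)&\le C_1\Big[\theta\,Y(r)
+\theta^{-\frac32}A(r)^{\frac23}Y(r)^{\frac12}\Big],\label{decay}\\
Z(\theta r)&\le C_1\Big[\theta^{\frac43}Y(r)
+\theta^{-\frac32}A(r)^{\frac23}Y(r)^{\frac12}\Big].\label{osc}
\end{align}
\end{pro}

\textsc{Proof} By (\ref{trivial}), only $\theta\le1/32$ needs to be
considered. Passing to $rv(rx,r^2t)$ and $r^2p(rx,r^2t)$, we may take
$r=1$. Write $\cQ(\theta)=\cQ(z_0,\theta)$, $A=A(1)$, and $Y=Y(1)$.
Norms are over $\cQ(1)$ unless otherwise indicated, all pressures
have zero mean over $\cB(x_0,1)$, and $C$ depends only on $L$.

The Sobolev and Poincar\'e inequalities give
$$
\|v\|_{W^{1,0}_{\frac98,\frac32}}+\|v\|_{\frac92,\frac32}
+\|p\|_{\frac95,\frac32}\le cY,
$$
and interpolation between $L_2$ and $L_{3,\infty}$ gives
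$$
\|v\|_{\frac94,3}\le L^{\frac13}A^{\frac23},\qquad
\|v\|_{\frac{18}7,6}\le L^{\frac23}A^{\frac13}.
$$
Since $\||v|^2\|_{\frac95,\frac32}\le L\|v\|_{\frac92,\frac32}$, it
follows from (\ref{energy}) that
$$
\|\na v\|^2_{2,\cQ(1/2)}\le
c\,\big\||v|+|v|^2+|p|\big\|_{\frac95,\frac32}\|v\|_{\frac94,3}
\le CYA^{\frac23}.
$$
Consequently,
\begin{equation}\label{F}
F:=\|v\cdot\na v\|_{\frac98,\frac32,\cQ(1/2)}
\le\|v\|_{\frac{18}7,6}\|\na v\|_{2,\cQ(1/2)}
\le CA^{\frac23}Y^{\frac12}.
\end{equation}

Let $v^1,p^1$ be given by Lemma \ref{global} in
$\R^3_+\times\,]t_0-1,t_0[$, with $f=-v\cdot\na v$ in $\cQ(1/2)$ and
$f=0$ elsewhere. On $\cQ(1)$ we have
$W^{2,1}_{\frac98,\frac32}\subset L_{\frac98,\infty}\cap
L_{\frac92,\frac32}\subset L_2$. So this pair contributes at most
$c\theta^{-3/2}F$ to $Y(\theta)$ and to $Z(\theta)$.

The pair $v^2=v-v^1$, $p^2=p-p^1$ solves (\ref{St}) with $f=0$ in
$\cQ(1/2)$. If $x_{03}\ge1/16$, apply Lemma \ref{local} in the
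cylinder of radius $1/16$ centred at $z_0$. Otherwise, apply it in
the half cylinder of radius $1/4$ centred at the projection of $z_0$
onto $\{x_3=0\}$. In both cases,
$$
N_9(v^2,p^2;\cQ(1/32))+\|v^2\|_{C^{1/3}(\cQ(1/32))}\le c(Y+F).
$$
By H\"older's inequality, $N_{\frac98}\le c\theta^{7/3}N_9$ on
$\cQ(\theta)$. Therefore this pair contributes at most $c\theta(Y+F)$
to $Y(\theta)$ and at most $c\theta^{4/3}(Y+F)$ to $Z(\theta)$. It
remains to add the contributions and use (\ref{F}). \eop

\section{A uniform bound and $\varepsilon$-regularity}

By (\ref{trivial}), the product $A^{2/3}Y^{1/2}$ is at most
$cL^{2/3}Y^{1/2}$ and also at most $Y^{7/6}$. These two bounds lead
to the two parts of the next statement. The constants in this section
depend only on $L$ and $N_{\frac98}(v,p;Q^+)$.

\begin{pro}\label{eps}
There are positive constants $K$, $\varepsilon$, $C_2$ such that the
following holds for $0<r\le1/4$.

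{\rm(i)} $Y(z,r)\le K$ for all $z\in\overline{Q^+(3/4)}$.

{\rm(ii)} If $z_0\in\overline{Q^+(5/8)}$ and $A(z_0,r)<\varepsilon$,
then $v$ is H\"older continuous on $\overline{\cQ(z_0,r/2)}$, with an
absolute exponent, and $|v|\le C_2/r$ there.
\end{pro}

\textsc{Proof} Let $\alpha=99/100$, and fix $\tau\in\,]0,1[$ with
$2C_1\tau\le\tau^\alpha$.

(i) By (\ref{decay}), Young's inequality, and $A\le cL$,
$$
Y(\tau r)\le2C_1\tau Y(r)+C_1\tau^{-4}A(r)^{\frac43}
\le\tau^\alpha Y(r)+C.
$$
We iterate this from $r=1/4$ and use (\ref{trivial}) for the
intermediate radii.

(ii) Take any centre
$z\in\overline{\cQ(z_0,r/2)}\subset\overline{Q^+(3/4)}$. As
$\cQ(z,r/2)\subset\cQ(z_0,r)$, we have
$A(r/2)\le2^{3/2}\varepsilon$. By (\ref{decay}) and (i),
$$
Y(\theta_1r/2)\le C_1\Big[\theta_1K
+2\theta_1^{-\frac32}\varepsilon^{\frac23}K^{\frac12}\Big]
\le\tau^{15},
$$
provided that first $\theta_1$ and then $\varepsilon$ are chosen
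small. Whenever $Y(\varrho)\le\tau^{15}$, inequality (\ref{decay})
gives
$$
Y(\tau\varrho)\le C_1\Big[\tau+\tau^{-\frac32}Y(\varrho)^{\frac16}\Big]
Y(\varrho)\le\tau^\alpha Y(\varrho).
$$
Iterating from $\varrho=\theta_1r/2$, and using (i) for larger radii,
we obtain
$$
Y(\rho r/2)\le C\rho^\alpha,\qquad 0<\rho\le1.
$$
Now apply (\ref{osc}) at the radius $\rho r/2$ with
$\theta=\rho^{1/20}$:
$$
Z\big(\rho^{\frac{21}{20}}r/2\big)\le
C\big(\rho^{\alpha+\frac1{15}}+\rho^{\frac76\alpha-\frac3{40}}\big).
$$
Both exponents on the right exceed $21/20$. Hence
$Z(\sigma r/2)\le C\sigma^{1+\beta}$ for $0<\sigma\le1$, with an
absolute $\beta\in\,]0,1[$.

In other words, the root mean square oscillation of $v$ over
$\cQ(z,\sigma r/2)$ is at most $C\sigma^\beta/r$. Also, the mean of
$|v|$ over $\cQ(z,r/2)$ is at most $cK/r$. Campanato's argument now
gives both assertions: the means of $v$ over $\cQ(z,\sigma r/2)$
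converge as $\sigma\to0$ with error $C\sigma^\beta/r$, and two points
at a small parabolic distance $d$ are compared through the cylinder
of radius $2d$ centred at the later one. \eop

\section{Backward uniqueness in a half space}

The next lemma is the bounded case of the theorem of \cite{ESS2},
which is all that we need.

\begin{lemma}\label{BU}
Let $w:\R^3_+\times[0,T]\to\R^3$ be continuous, with $w$, $\na w$,
$\na^2w$, and $\pa_tw$ bounded. If $w(\cdot,0)=0$ and
$$
|\pa_tw+\Delta w|\le M(|w|+|\na w|)\qquad\mbox{a.e.}
$$
for some constant $M$, then $w\equiv0$.
\end{lemma}

\textsc{Proof} For $k\ge8$ and $0\le t\le T$, set
$$
\mu(t)=e^{k(T-t)},\qquad \phi(x,t)=\mu(t)x_3-|x|^2.
$$
Then
$$
\na\phi=\mu e_3-2x,\qquad |\na\phi|^2=\mu^2-4\phi,\qquad
\pa_t\phi=-k\mu x_3.
$$
On the set $D=\{\phi\ge1\}$ we have $x_3>0$, $|x|\le\mu$,
$|\na\phi|\le\mu$, and $\mu\ge2$. In particular, $D$ is a compact
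subset of $\R^3_+\times[0,T[$ of measure at most $cTe^{3kT}$. Fix a
smooth function $\chi$ equal to $0$ on $]-\infty,1]$ and to $1$ on
$[2,\infty[$, and let
$$
g=e^\phi\chi(\phi)w,\qquad Pg=e^\phi(\pa_t+\Delta)(e^{-\phi}g).
$$
The function $g$ is supported in $D$ and vanishes at $t=0$, so no
boundary terms appear below. We write $\|\cdot\|$ and $(\cdot,\cdot)$
for the norm and scalar product of $L_2(D)$. Constants $C$ do not
depend on $k$.

Where $\phi>2$, the hypothesis gives $|Pg|\le M(|\na g|+2\mu|g|)$.
Where $1\le\phi\le2$, boundedness of $w$ and $\na w$ gives
$|Pg|\le Ck\mu^2$. Thus
\begin{equation}\label{upper}
\|Pg\|^2\le8M^2\big(\|\na g\|^2+\|\mu g\|^2\big)+Ck^2e^{7kT}.
\end{equation}

For a lower bound, split $P=S+J$ into its symmetric and
skew-symmetric parts:
$$
S=\Delta+V,\qquad J=\pa_t-2\na\phi\cdot\na-\Delta\phi,
$$
where $V=|\na\phi|^2-\pa_t\phi=\mu^2+k\mu x_3-4\phi$. Since
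$\na^2\phi=-2I$, integration by parts yields
$$
2(\Delta g,Jg)=-8\|\na g\|^2,\qquad 2(Vg,Jg)=(Wg,g),
$$
with
$$
W=-\pa_tV+2\na\phi\cdot\na V=(4k-8)\mu^2+k(k-8)\mu x_3+32\phi.
$$
Put $U=\mu^2+k\mu x_3$. On $D$ we have $U\ge\mu^2\ge1$, $V\le U$, and
$W\ge(k-8)U$. Combining $\|Pg\|^2\ge\|Sg\|^2+2(Sg,Jg)$ with
(\ref{upper}), and setting $\Lambda=8+8M^2$, we find
$$
\|Sg\|^2+(k-8)(Ug,g)\le\Lambda\|\na g\|^2+\Lambda(Ug,g)+Ck^2e^{7kT}.
$$
The gradient term is absorbed by means of
$$
\Lambda\|\na g\|^2=\Lambda(Vg,g)-\Lambda(Sg,g)
\le\|Sg\|^2+(\Lambda+\Lambda^2/4)(Ug,g).
$$
Hence $\|g\|^2\le Ck^2e^{7kT}$ as soon as
$k\ge9+2\Lambda+\Lambda^2/4$.

On any compact set $G\subset\R^3_+\times[0,T[$ we have
$\phi\ge\delta e^{\delta k}-1/\delta$ with some $\delta>0$
independent of $k$. For large $k$, therefore, $g=e^\phi w$ on $G$ and
$$
\|w\|^2_{2,G}\le Ck^2\exp\big(7kT+2/\delta-2\delta e^{\delta k}\big).
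$$
The right hand side tends to zero as $k\to\infty$. \eop

\section{Proof of Theorem \ref{main}}

Fix $z_0\in\overline{Q^+(1/2)}$. It suffices to find $r\le1/4$ with
\begin{equation}\label{goal}
A(z_0,r)<\varepsilon.
\end{equation}
Indeed, if $t_0<0$, then (\ref{goal}) remains true when $t_0$ is
slightly increased. So Proposition \ref{eps}(ii) gives H\"older
continuity in a neighbourhood of $z_0$ relative to
$\overline{Q^+(1/2)}$, and finitely many such neighbourhoods cover
this set.

\medskip
{\it Step 1. The blow-up limit.} Let $\Omega=\R^3_+$ if $x_{03}=0$
and $\Omega=\R^3$ otherwise, and write
$\Omega(y,a)=\Omega\cap B(y,a)$. Take $r_k\downarrow0$ and put
$$
u^k(y,s)=r_kv(x_0+r_ky,t_0+r_k^2s).
$$
For each $a>0$ and large $k$, Proposition \ref{eps}(i) bounds $u^k$
in the space $W^{2,1}_{\frac98,\frac32}(\Omega(0,a)\times\,]-a^2,0[)$.
Thus the $u^k$ are equicontinuous in time with values in $L_{9/8}$,
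and their averages over time intervals of a fixed length are
precompact in $L_{9/8}$. By the Arzel\`a-Ascoli theorem and
interpolation with (\ref{everyt}), a subsequence satisfies
\begin{equation}\label{conv}
u^k\to u\quad\mbox{in }C([-a^2,0];L_2(\Omega(0,a)))
\quad\mbox{for all }a>0.
\end{equation}
It also converges weakly in the above Sobolev spaces. Hence $u$
satisfies (\ref{vort}) in $\Omega\times\,]-\infty,0[$, has zero trace
on $\pa\Omega$ for a.e.\ $s$, and obeys
$\|u(\cdot,s)\|_{3,\Omega}\le L$ for all $s\le0$. By (\ref{everyt})
and absolute continuity of the integral,
$$
\|u^k(\cdot,0)\|_{3,\Omega(0,a)}
=\|v(\cdot,t_0)\|_{3,\cB(x_0,ar_k)}\to0,
$$
and so
\begin{equation}\label{final}
u(\cdot,0)=0.
\end{equation}
We shall prove that $u=0$ for $-1<s<0$. By (\ref{conv}), this implies
$A(z_0,r_k)\to0$, and hence (\ref{goal}).

\medskip
{\it Step 2. Two regions where $u$ is bounded.} For $y\in\Omega$,
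$s\le0$, and $\rho>0$, let
$$
E(y,s,\rho)=\frac1{\rho^2}\int_{s-\rho^2}^s
\|u(\cdot,s')\|^2_{3,\Omega(y,\rho)}\,ds'.
$$
If $E(y,s,\rho)<\varepsilon^2/2$, then H\"older's inequality and
(\ref{conv}) show that
$A((x_0+r_ky,t_0+r_k^2s),r_k\rho)<\varepsilon$ for large $k$. We
apply Proposition \ref{eps}(ii) to $v$ and let $k\to\infty$, which
gives
\begin{equation}\label{inherit}
|u|\le C_2/\rho\qquad\mbox{a.e. in }
\Omega(y,\rho/2)\times\,]s-\rho^2/4,s[.
\end{equation}

By dominated convergence, $E(y,s,1)\to0$ as $|y|\to\infty$, uniformly
in $s\in[-1,0]$. So there is $R>0$ such that
\begin{equation}\label{far}
u\mbox{ is bounded in }\{y_3>R\}\times\,]-5/4,0[.
\end{equation}

Next, let $s_0\in\,]-1,0[$ be a Lebesgue point of the bounded map
$s\mapsto u(\cdot,s)\in L_3(\Omega)$; almost every $s_0$ is one. Then
$$
E(y,s_0,\rho)\le2\|u(\cdot,s_0)\|^2_{3,\Omega(y,\rho)}
+\frac2{\rho^2}\int_{s_0-\rho^2}^{s_0}
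\|u(\cdot,s)-u(\cdot,s_0)\|^2_{3,\Omega}\,ds,
$$
which tends to zero as $\rho\to0$, uniformly in $y$. By
(\ref{inherit}), there is $\delta>0$ such that
\begin{equation}\label{strip}
u\mbox{ is bounded in }\Omega\times\,]s_0-\delta,s_0[.
\end{equation}

\medskip
{\it Step 3. A moving half space.} Fix $s_1\in\,]s_0-\delta,s_0[$ and
$h<R$, with $h>0$ if $\Omega=\R^3_+$. Choose a smooth nondecreasing
function $\gamma$ on $[s_1,0]$ with $\gamma(s_1)=h$ and $\gamma=R+1$
on $[s_0,0]$, and let
$$
H=\{(y,s):\ y_3>\gamma(s),\ s_1\le s\le0\}.
$$
Every point of $H$ is the centre of the top of a parabolic cylinder
of a fixed radius that lies in one of the regions (\ref{far}),
(\ref{strip}). By Lemma \ref{serrin}, the functions $u$, $\na u$,
$\omega=\curl u$, $\na\omega$, $\na^2\omega$, and $\pa_s\omega$ are
bounded in $H$. Define
$$
w(y,t)=\omega(y+\gamma(-t)e_3,-t),\qquad y\in\R^3_+,\quad
0\le t\le-s_1.
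$$
This function is Lipschitz continuous, and $w(\cdot,0)=0$ by
(\ref{conv}) and (\ref{final}). By (\ref{vort}),
$$
\pa_tw+\Delta w=(u-\gamma'e_3)\cdot\na w-w\cdot\na u,
$$
where the coefficients are evaluated at the corresponding points of
$H$ and are bounded. Lemma \ref{BU} gives $w\equiv0$. In particular,
$\omega(\cdot,s_1)=0$ in $\{y_3>h\}$.

Since $h$ and $s_1$ were arbitrary, $\omega=0$ in
$\Omega\times\,]s_0-\delta,s_0[$. For almost every $s$ in this
interval, $u(\cdot,s)$ is therefore harmonic in $\Omega$ and has zero
trace on $\pa\Omega$. After odd reflection if $\Omega=\R^3_+$, it is
a harmonic function in $L_3(\R^3)$, so it vanishes. Continuity in
time gives $u(\cdot,s_0)=0$. This holds for almost every
$s_0\in\,]-1,0[$, as required in Step 1. \eop

\end{document}
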